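\documentclass[a4paper]{amsart}

\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bfP}{{\mathbf{P}}}
\newcommand{\bfE}{{\mathbf{E}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\sA}{{\mathscr{A}}}
\newcommand{\sE}{{\mathscr{E}}}
\newcommand{\sF}{{\mathscr{F}}}
\newcommand{\sK}{{\mathscr{K}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\re}{{\mathrm{e}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable polymers with a delta potential]{Dirichlet forms of stable polymers with a delta potential: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the polymer model built on the isotropic $\alpha$-stable process in $\bR^d$, $\frac d2<\alpha<d\wedge 2$, with a delta potential at the origin and inverse temperature $\gamma$. L.~Li and X.~Li found the Dirichlet form of the process $X^{(\gamma)}$ describing a globular state $\gamma>0$ or the critical state $\gamma=0$, and proved that $X^{(\gamma)}$ converges weakly to $X^{(0)}$ as $\gamma\downarrow 0$. We give short proofs of both results. One resolvent computation, the same for all $\gamma\geq 0$, yields the generator and the core of the form together. The convergence follows from the monotonicity of the resolvent in $\gamma$. It turns out to hold in total variation on bounded time intervals, for every initial density.
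\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SEC1}

In a continuum polymer model, a chain of length $T$ is the path of a Markov process on $[0,T]$, reweighted by a Gibbs factor that rewards the time spent in an attracting potential. If the attraction is strong, the chain remains localized as $T\uparrow\infty$ and is said to be in a \emph{globular state}. For Brownian motion this transition was analysed by Cranston, Koralov, Molchanov and Vainberg, first for compactly supported potentials \cite{CKMV1} and then for a delta potential in $\bR^3$ \cite{CKMV2}. The Dirichlet form of the limiting diffusion in the latter model was studied by Fitzsimmons and Li \cite{FL}.

Cranston, Molchanov and Squartini \cite{CMS} replaced Brownian motion by the isotropic $\alpha$-stable process. The delta potential is then realized by a family $\cA_\gamma$ of self-adjoint extensions of $\Delta^{\alpha/2}|_{C_c^\infty(\bR^d\setminus\{0\})}$. When $\frac d2<\alpha<d\wedge2$, the critical value of the parameter is $\gamma=0$. For $\gamma>0$ the operator $\cA_\gamma$ has a ground state $\psi_\gamma$, and the Gibbs measures converge to the law of a Markov process $X^{(\gamma)}$.

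Li and Li \cite{LL} proved two main results on this model. The first, \cite[Theorems~2.1 and~2.2]{LL}, identifies the Dirichlet form of $X^{(\gamma)}$ with a weighted fractional Sobolev form having $C_c^\infty(\bR^d)$ as a core, and extends this description to $\gamma=0$. In their proof the globular case rests on estimates of principal value integrals and on the eigenfunction $\psi_\gamma\in L^2(\bR^d)$. No such eigenfunction exists at $\gamma=0$. There the core is obtained by the mollification method of \cite{DV}, and the generator by Mosco convergence on varying Hilbert spaces. The second result, \cite[Theorem~6.1]{LL}, is the weak convergence of $X^{(\gamma)}$ to $X^{(0)}$ as $\gamma\downarrow0$. Its proof combines Mosco convergence with a tightness argument based on capacities and on Fukushima's decomposition.

The purpose of this paper is to prove both results without these tools. For the first, we solve the resolvent equation of the form. Test functions supported away from the origin determine the solution up to one constant, and test functions tending to $1$ determine that constant. Only test functions in $C_c^\infty(\bR^d)$ are used, so the form and its restriction to the closure of $C_c^\infty(\bR^d)$ have the same resolvent and must coincide. For the second, we observe that $\re^{t\cA_\gamma}\geq\re^{t\cA_0}$ as positivity preserving operators. Hence on $[0,T]$ the law of $X^{(\gamma)}$ dominates a measure that is close to the law of $X^{(0)}$. This gives convergence in total variation, and the integrability condition imposed on the initial density in \cite{LL} is not needed.

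Several ingredients come from earlier work. The scaling of cut-off functions in Lemma~\ref{LM31} is taken from \cite[\S3.1.4]{LL}, as is the idea of obtaining the core by comparing two generators, used there for $\gamma>0$. Lemma~\ref{LM32} is a ground state representation in the spirit of Frank, Lieb and Seiringer \cite{FLS}; a version of it appears in \cite[\S3.1.3]{LL}, and we derive it by the semigroup method of Bogdan, Dyda and Kim \cite[Theorem~2]{BDK}. The argument with distributions supported at a point is standard for point interactions; see e.g. \cite{MOS}. That symmetry and conservation of mass fix the remaining constant is familiar from the theory of one-point extensions \cite{FT,CF}. Finally, related processes with different parameters have been compared through explicit densities involving a local time, by Chen and Wang \cite{CW} on the half-line and by Clark and Mian \cite{CM} for a planar point potential. Our inequality \eqref{EQ4DOM} is a one-sided substitute for such a formula that requires no local time.

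We take the definition of the model from \cite{CMS}, as \cite{LL} does, and we use no result proved in \cite{LL}. The description of $X^{(\gamma)}$ as a one-point reflection in \cite[\S5]{LL}, which is deduced there from the first main result, is not revisited.

The paper is arranged as follows. In \S\ref{SEC2} we recall the model and state the theorem on Dirichlet forms, which is proved in \S\ref{SEC3}. The limit $\gamma\downarrow0$ is treated in \S\ref{SEC4}. The few properties of stable densities that we need are derived in Appendix~\ref{SECA}.

\subsection*{Notations}
We write $(f,g):=\int_{\bR^d}fg\,dx$ whenever $fg$ is integrable, and $\hat f(\xi):=\int\re^{i\langle x,\xi\rangle}f(x)dx$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant factor. The space $\Omega:=D([0,\infty),\bR^d)$ of c\`adl\`ag paths carries the Skorohod topology, $X_t(\omega):=\omega(t)$, and $\cB_T:=\sigma(X_t:t\leq T)$. For Dirichlet forms we follow the terminology of \cite{FOT}; in particular $\sE_1$ is the sum of $\sE$ and the inner product of the underlying $L^2$-space.

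\section{The processes of the globular and critical states}\label{SEC2}

Throughout, $\frac d2<\alpha<d\wedge2$. Let $p_t$ be the stable density, $\hat p_t(\xi)=\re^{-t|\xi|^\alpha}$. The semigroup $g\mapsto p_t*g$ on $L^2(\bR^d)$ has generator $\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$, and its L\'evy density is
\[
\nu(z):=c_{\alpha,d}|z|^{-d-\alpha},\qquad c_{\alpha,d}:=\frac{2^\alpha\Gamma(\frac{d+\alpha}{2})}{\pi^{d/2}|\Gamma(-\frac\alpha2)|}.
\]
For $\beta\geq0$ put
\[
u_\beta:=\int_0^\infty\re^{-\beta t}p_t\,dt,\qquad
\kappa(\beta):=\frac{\beta^{\frac d\alpha-1}}{(2\pi)^d}\int_{\bR^d}\frac{d\xi}{|\xi|^\alpha(1+|\xi|^\alpha)}.
\]
If $\beta>0$, then $\hat u_\beta=(\beta+|\xi|^\alpha)^{-1}$, so $u_\beta\in L^2(\bR^d)$ and $(\beta-\Delta^{\alpha/2})^{-1}g=u_\beta*g$. For $\gamma\geq0$ define $\lambda_\gamma\geq0$, $\psi_\gamma$ and $\fm_\gamma$ by
\[
\kappa(\lambda_\gamma)=\gamma,\qquad\psi_\gamma:=u_{\lambda_\gamma},\qquad\fm_\gamma(dx):=\psi_\gamma(x)^2dx .
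\]
Note that $\lambda_\gamma\downarrow\lambda_0=0$ as $\gamma\downarrow0$. By Lemma~\ref{LMA}~(2) we have $0<\psi_\gamma\leq\psi_0=\text{const}\cdot|x|^{\alpha-d}$ off the origin. Since $\alpha>d/2$, $\fm_\gamma$ is a Radon measure with full support.

The model is specified by the following two formulas; see \cite[(20), (30) and Theorem~4.1]{CMS}, whose normalization we use as recorded in \cite{LL}. First, for $\gamma\geq0$, $\cA_\gamma$ is the self-adjoint operator on $L^2(\bR^d)$, with spectrum in $(-\infty,\lambda_\gamma]$, whose resolvent is
\begin{equation}\label{EQ2RES}
(\beta-\cA_\gamma)^{-1}g=u_\beta*g+\frac{(g,u_\beta)}{\kappa(\beta)-\gamma}\,u_\beta,\qquad\beta>\lambda_\gamma .
\end{equation}
Write $P^{(\gamma)}_t:=\re^{t\cA_\gamma}$. Second, for $\gamma>0$, the limit $\bfP^x_\gamma$ of the Gibbs measures is the law on $\Omega$ of a Markov process $X^{(\gamma)}$ started at $x$, with transition semigroup
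\begin{equation}\label{EQ2SEM}
Q^{(\gamma)}_tf=\re^{-\lambda_\gamma t}\psi_\gamma^{-1}P^{(\gamma)}_t(f\psi_\gamma),\qquad f\in L^2(\bR^d,\fm_\gamma).
\end{equation}

For every $\gamma\geq0$ the map $f\mapsto f\psi_\gamma$ is unitary from $L^2(\bR^d,\fm_\gamma)$ onto $L^2(\bR^d)$. Therefore
\begin{equation}\label{EQ2GEN}
\sA_\gamma f:=\psi_\gamma^{-1}\cA_\gamma(f\psi_\gamma)-\lambda_\gamma f,\qquad\cD(\sA_\gamma):=\{f:f\psi_\gamma\in\cD(\cA_\gamma)\},
\end{equation}
is self-adjoint on $L^2(\bR^d,\fm_\gamma)$, and $\re^{t\sA_\gamma}$ is given by the right hand side of \eqref{EQ2SEM}. Finally, set
\[
\begin{aligned}
\sE^{(\gamma)}(f,g)&:=\frac12\iint_{x\neq y}(f(x)-f(y))(g(x)-g(y))\,\psi_\gamma(x)\psi_\gamma(y)\,\nu(x-y)\,dxdy,\\
\sF^{(\gamma)}&:=\{f\in L^2(\bR^d,\fm_\gamma):\sE^{(\gamma)}(f,f)<\infty\}.
\end{aligned}
\]
The next statement contains Theorems~2.1 and~2.2 of \cite{LL}.

\begin{theorem}\label{THM21}
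Let $\gamma\geq0$. Then $(\sE^{(\gamma)},\sF^{(\gamma)})$ is a regular and conservative Dirichlet form on $L^2(\bR^d,\fm_\gamma)$, with core $C_c^\infty(\bR^d)$ and generator $\sA_\gamma$. If $\gamma>0$, the process $X^{(\gamma)}$ is $\fm_\gamma$-symmetric and is associated with this form.
\end{theorem}

As in \cite{LL}, the critical process $X^{(0)}$ is defined to be the Hunt process associated with the regular Dirichlet form $(\sE^{(0)},\sF^{(0)})$; see \cite[Theorem~7.2.1]{FOT}. By Theorem~\ref{THM21}, its law $\bfP^x_0$ is a probability measure on $\Omega$ for a.e.\ $x$, and its semigroup satisfies \eqref{EQ2SEM} with $\gamma=0$.

\section{Identification of the Dirichlet form}\label{SEC3}

Fix $\gamma\geq0$. In this section we write $\mu:=\lambda_\gamma$, and we drop $\gamma$ from $\psi_\gamma$, $\fm_\gamma$, $\sE^{(\gamma)}$ and $\sF^{(\gamma)}$.

\subsection{Two kinds of test functions}

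Choose $\tau\in C_c^\infty(\bR^d)$ with $0\leq\tau\leq1$ and $\tau=1$ near the origin, and let $\tau_n(x):=\tau(x/n)$.

\begin{lemma}\label{LM31}
We have $C_c^\infty(\bR^d)\subset\sF$ and $\sE(\tau_n,\tau_n)\rightarrow0$.
\end{lemma}
\begin{proof}
Since $\psi\leq\psi_0$, we may assume $\gamma=0$. For $f\in C_c^\infty(\bR^d)$ the function
\[
G(x):=\int(f(x)-f(y))^2\nu(x-y)dy
\]
is bounded, because $(f(x)-f(y))^2\lesssim1\wedge|x-y|^2$. It is $O(|x|^{-d-\alpha})$ at infinity, because $f$ has compact support. From $2\psi_0(x)\psi_0(y)\leq\psi_0(x)^2+\psi_0(y)^2$ we get
\[
\sE^{(0)}(f,f)\leq\frac12\int G\,\psi_0^2\,dx<\infty .
\]
By the homogeneity of $\nu$ and $\psi_0$, $\sE^{(0)}(\tau_n,\tau_n)=n^{\alpha-d}\sE^{(0)}(\tau,\tau)\rightarrow0$.
\end{proof}

By Lemma~\ref{LMA}~(2), $\varphi/\psi\in C_c^\infty(\bR^d\setminus\{0\})$ whenever $\varphi\in C_c^\infty(\bR^d\setminus\{0\})$.

\begin{lemma}\label{LM32}
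For $f\in\sF$ and $\varphi\in C_c^\infty(\bR^d\setminus\{0\})$,
\[
\sE(f,\varphi/\psi)=\big(f\psi,(\mu-\Delta^{\alpha/2})\varphi\big).
\]
\end{lemma}
\begin{proof}
Put $v:=\varphi/\psi$ and $j_t:=t^{-1}\re^{-\mu t}p_t$. By the semigroup property, off the origin,
\[
j_t*\psi=t^{-1}\psi-\rho_t,\qquad\text{where }\rho_t:=\frac1t\int_0^t\re^{-\mu s}p_s\,ds\geq0 .
\]
Since $j_t$ is even,
\[
\begin{aligned}
\frac12\iint(f(x)-f(y))&(v(x)-v(y))\,\psi(x)\psi(y)\,j_t(x-y)\,dxdy\\
&=\big(f\psi,\;v\cdot(j_t*\psi)-j_t*\varphi\big)\\
&=\Big(f\psi,\;\frac{\varphi-\re^{-\mu t}p_t*\varphi}{t}\Big)-(f\psi,\,v\rho_t).
\end{aligned}
\]
All integrals here converge absolutely, as $f\psi,\varphi\in L^2(\bR^d)$, $j_t\in L^1(\bR^d)$ and $j_t*\psi\leq\psi/t$. Let $t\downarrow0$. By Lemma~\ref{LMA}~(1), $j_t\rightarrow\nu$ pointwise and $j_t\lesssim\nu$. As $f,v\in\sF$, the left hand side tends to $\sE(f,v)$ by dominated convergence. The first term in the last line tends to $(f\psi,(\mu-\Delta^{\alpha/2})\varphi)$. The second is $O(t)$, since $\rho_t\lesssim t\nu$ and $v\nu\in L^2(\bR^d)$.
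\end{proof}

\subsection{Proof of Theorem~\ref{THM21}}

The proof has four steps.

\subsubsection{Step 1: the resolvent equation}
The form $(\sE,\sF)$ is closed. Indeed, an $\sE_1$-Cauchy sequence $f_n$ converges to some $f$ in $L^2(\bR^d,\fm)$, a subsequence $f_{n_k}$ converges a.e., and Fatou's lemma gives
\[
\sE(f_n-f,f_n-f)\leq\liminf_k\sE(f_n-f_{n_k},f_n-f_{n_k}),
\]
which tends to $0$ as $n\rightarrow\infty$. Normal contractions do not increase $\sE$, and $\sF$ is dense by Lemma~\ref{LM31}. Hence $(\sE,\sF)$ is a Dirichlet form.

Let $\sK$ be either $\sF$ or the $\sE_1$-closure of $C_c^\infty(\bR^d)$ in $\sF$. In both cases $(\sE,\sK)$ is a densely defined closed form. Let $R$ be its resolvent of order $1$. Fix $g\in C_c(\bR^d)$ and put $f:=Rg\in\sK$. Then
\begin{equation}\label{EQ3WEAK}
\sE(f,v)+\int fv\,d\fm=\int gv\,d\fm,\qquad v\in C_c^\infty(\bR^d).
\end{equation}
We shall compute $f$ from \eqref{EQ3WEAK} alone. Set $\beta:=\mu+1$.

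\subsubsection{Step 2: testing away from the origin}
Let $h:=f\psi-u_\beta*(g\psi)\in L^2(\bR^d)$. Taking $v=\varphi/\psi$ in \eqref{EQ3WEAK} and using Lemma~\ref{LM32}, we obtain
\[
\big(h,(\beta-\Delta^{\alpha/2})\varphi\big)=0,\qquad\varphi\in C_c^\infty(\bR^d\setminus\{0\}).
\]
Thus the tempered distribution $(\beta-\Delta^{\alpha/2})h$ is supported in $\{0\}$. It is therefore a finite combination of derivatives of $\delta_0$, and its Fourier transform $(\beta+|\xi|^\alpha)\hat h$ is a polynomial. If this polynomial were not constant, we would have $|\hat h(\xi)|\gtrsim|\xi|^{1-\alpha}$ for all large $\xi$ in some open cone. As $2\alpha<d+2$, this contradicts $\hat h\in L^2(\bR^d)$. So for some constant $a$,
\begin{equation}\label{EQ3FA}
f\psi=u_\beta*(g\psi)+a\,u_\beta .
\end{equation}

\subsubsection{Step 3: testing with cut-off functions}
By Lemma~\ref{LMA}~(3),
\[
u_\beta*\psi=\psi-u_\beta,\qquad(u_\beta,\psi)=\kappa(\beta)-\gamma\in(0,\infty).
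\]
Multiply \eqref{EQ3FA} by $\psi$ and integrate. Since $g\in L^1(\bR^d,\fm)$ and $u_\beta*\psi\leq\psi$, Fubini's theorem shows that $f\in L^1(\bR^d,\fm)$ and
\[
\int f\,d\fm=\int g\,d\fm-(g\psi,u_\beta)+a\,(\kappa(\beta)-\gamma).
\]
Now take $v=\tau_n$ in \eqref{EQ3WEAK}. Lemma~\ref{LM31} and the Cauchy--Schwarz inequality give $\sE(f,\tau_n)\rightarrow0$, so by dominated convergence
\begin{equation}\label{EQ3MASS}
\int f\,d\fm=\int g\,d\fm .
\end{equation}
Hence $a=(g\psi,u_\beta)/(\kappa(\beta)-\gamma)$. In view of \eqref{EQ2RES} and \eqref{EQ2GEN}, formula \eqref{EQ3FA} becomes
\[
Rg=\psi^{-1}(\beta-\cA_\gamma)^{-1}(g\psi)=(1-\sA_\gamma)^{-1}g .
\]

\subsubsection{Step 4: conclusion}
Since $C_c(\bR^d)$ is dense in $L^2(\bR^d,\fm)$, the generator of $(\sE,\sK)$ is $\sA_\gamma$ for both choices of $\sK$. A closed form is determined by its generator, so the two choices coincide. That is, $C_c^\infty(\bR^d)$ is $\sE_1$-dense in $\sF$. It is also uniformly dense in $C_c(\bR^d)$, so it is a core and the form is regular. By the symmetry of $R$, \eqref{EQ3MASS} says that $R1=1$ a.e., which is conservativeness. Finally, for $\gamma>0$ the semigroup \eqref{EQ2SEM} of $X^{(\gamma)}$ is $\re^{t\sA_\gamma}$. Hence $X^{(\gamma)}$ is $\fm$-symmetric and associated with $(\sE,\sF)$. \qed

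\section{Approaching the critical point}\label{SEC4}

Let $\phi\geq0$ satisfy $\int\phi\,dx=1$. For $\gamma\geq0$ put $\bfP^\phi_\gamma:=\int\bfP^x_\gamma\,\phi(x)dx$, and denote by $\bfE^x_\gamma$ and $\bfE^\phi_\gamma$ the corresponding expectations. Let $w_\gamma:=\psi_\gamma/\psi_0$ off the origin and $w_\gamma(0):=1$. By Lemma~\ref{LMA}~(2), $0<w_\gamma\leq1$, and $w_\gamma\rightarrow1$ pointwise as $\gamma\downarrow0$.

\begin{theorem}\label{THM41}
For every probability density $\phi$ and all $\gamma,T>0$,
\begin{equation}\label{EQ4TV}
\sup_{A\in\cB_T}\big|\bfP^\phi_\gamma(A)-\bfP^\phi_0(A)\big|\leq\varepsilon_T(\gamma):=1-\re^{-\lambda_\gamma T}\,\bfE^\phi_0\big[w_\gamma(X_T)\big].
\end{equation}
As $\gamma\downarrow0$, $\varepsilon_T(\gamma)\rightarrow0$ for each $T$, and $\bfP^\phi_\gamma$ converges weakly to $\bfP^\phi_0$ on $\Omega$.
\end{theorem}

\begin{remark}
Theorem~6.1 of \cite{LL} is the weak convergence along a sequence $\gamma_n\downarrow0$, under the additional hypothesis $\phi/\psi_{\gamma_1}\in L^2(\bR^d)$.
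\end{remark}

\begin{proof}[Proof of Theorem~\ref{THM41}]
\emph{Step 1.} For bounded operators on $L^2(\bR^d)$, write $S\preceq S'$ if $Sh\leq S'h$ a.e.\ for all $h\geq0$. Inequalities of the form $0\preceq S\preceq S'$ can be multiplied together and pass to strong limits. It is evident from \eqref{EQ2RES} that
\[
0\preceq(\beta-\cA_0)^{-1}\preceq(\beta-\cA_\gamma)^{-1},\qquad\beta>\lambda_\gamma .
\]
For a self-adjoint operator $\cA$ bounded from above, the spectral theorem shows that $(1-\frac tn\cA)^{-n}\rightarrow\re^{t\cA}$ strongly. Consequently
\begin{equation}\label{EQ4MON}
0\preceq P^{(0)}_t\preceq P^{(\gamma)}_t,\qquad t>0 .
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{EQ4DOM}
\bfP^\phi_\gamma(A)\geq\re^{-\lambda_\gamma T}\,\bfE^\phi_0\big[w_\gamma(X_T);A\big],\qquad A\in\cB_T .
\end{equation}
Both sides are finite measures in $A$. By additivity and the monotone class theorem, it suffices to treat $A=\{X_{t_0}\in B_0,\dots,X_{t_n}\in B_n\}$, where $0=t_0<\dots<t_n=T$ and the $B_i$ are Borel sets. Regard $1_{B_i}$ as a multiplication operator, and for $\eta\in\{0,\gamma\}$ set
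\[
S_\eta:=1_{B_0}P^{(\eta)}_{t_1-t_0}1_{B_1}\cdots P^{(\eta)}_{t_n-t_{n-1}}1_{B_n}.
\]
Apply the Markov property and \eqref{EQ2SEM}, with terminal function $1\in L^2(\bR^d,\fm_\gamma)$ for $X^{(\gamma)}$ and $w_\gamma\in L^2(\bR^d,\fm_0)$ for $X^{(0)}$. The intermediate factors $\psi_\eta$ cancel, and for a.e.\ $x$,
\[
\bfP^x_\gamma(A)=\re^{-\lambda_\gamma T}\frac{S_\gamma\psi_\gamma(x)}{\psi_\gamma(x)},\qquad
\bfE^x_0\big[w_\gamma(X_T);A\big]=\frac{S_0\psi_\gamma(x)}{\psi_0(x)} .
\]
Now $0\preceq S_0\preceq S_\gamma$ by \eqref{EQ4MON}, and $\psi_\gamma\leq\psi_0$. Integrating against $\phi$ gives \eqref{EQ4DOM}.

\emph{Step 3.} Since $w_\gamma\leq1$, \eqref{EQ4DOM} yields
\[
\bfP^\phi_0(A)-\bfP^\phi_\gamma(A)\leq\bfE^\phi_0\big[1-\re^{-\lambda_\gamma T}w_\gamma(X_T);A\big]\leq\varepsilon_T(\gamma).
\]
The same bound for the complement of $A$ proves \eqref{EQ4TV}, and $\varepsilon_T(\gamma)\rightarrow0$ by bounded convergence.

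In the usual metric for the Skorohod topology \cite[Chapter~3, (5.2)]{EK}, two paths that agree on $[0,T]$ are at distance at most $\re^{-T}$. So a bounded $L$-Lipschitz function $F$ on $\Omega$ differs by at most $L\re^{-T}$ from the $\cB_T$-measurable function $\omega\mapsto F(\omega(\cdot\wedge T))$. By \eqref{EQ4TV},
\[
\big|\bfE^\phi_\gamma F-\bfE^\phi_0F\big|\leq2\|F\|_\infty\,\varepsilon_T(\gamma)+2L\re^{-T}.
\]
Let $\gamma\downarrow0$ and then $T\uparrow\infty$. Weak convergence follows from the portmanteau theorem.
\end{proof}

\appendix

\section{Facts about the stable density}\label{SECA}

The density $p_1$ is bounded and radial, and
\begin{equation}\label{EQAP}
p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\qquad\lim_{|x|\rightarrow\infty}|x|^{d+\alpha}p_1(x)=c_{\alpha,d}.
\end{equation}
The limit is the classical tail asymptotics of \cite[Theorem~2.1]{BG}.

\begin{lemma}\label{LMA}
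The following hold.
\begin{itemize}
\item[(1)] For $z\neq0$, $p_t(z)/t\rightarrow\nu(z)$ as $t\downarrow0$. Moreover $p_t(z)\lesssim t\nu(z)$ uniformly in $t$ and $z$.
\item[(2)] For $\beta\geq0$, $u_\beta$ is positive and smooth on $\bR^d\setminus\{0\}$. On this set $u_\beta\uparrow u_0=\mathrm{const}\cdot|x|^{\alpha-d}$ as $\beta\downarrow0$.
\item[(3)] For $\beta>\mu\geq0$, we have $(\beta-\mu)\,u_\beta*u_\mu=u_\mu-u_\beta$ on $\bR^d\setminus\{0\}$, and $(\beta-\mu)(u_\beta,u_\mu)=\kappa(\beta)-\kappa(\mu)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) With $y:=t^{-1/\alpha}z$, scaling gives $p_t(z)/t=|z|^{-d-\alpha}\,|y|^{d+\alpha}p_1(y)$. By \eqref{EQAP}, $|y|^{d+\alpha}p_1(y)$ is bounded and tends to $c_{\alpha,d}$ as $|y|\rightarrow\infty$.

(2) Let $e$ be a unit vector. The substitution $t=|x|^\alpha s$ gives
\[
u_\beta(x)=|x|^{\alpha-d}\,\Phi(\beta|x|^\alpha),\qquad\Phi(r):=\int_0^\infty\re^{-rs}p_s(e)\,ds .
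\]
The function $p_s(e)\lesssim s\wedge s^{-d/\alpha}$ is integrable in $s$, and it is positive for small $s$ by (1). So $\Phi$ is positive, decreasing and continuous on $[0,\infty)$, and smooth on $(0,\infty)$.

(3) By the semigroup property and Tonelli's theorem, for every $x$,
\[
(\beta-\mu)\,u_\beta*u_\mu(x)=\int_0^\infty(\re^{-\mu t}-\re^{-\beta t})\,p_t(x)\,dt .
\]
For $x\neq0$ this is the first identity. For $x=0$ it is the second, because $p_t(0)=(2\pi)^{-d}\int\re^{-t|\xi|^\alpha}d\xi$ and hence
\[
\int_0^\infty(1-\re^{-\beta t})\,p_t(0)\,dt=\frac1{(2\pi)^d}\int_{\bR^d}\frac{\beta\,d\xi}{|\xi|^\alpha(\beta+|\xi|^\alpha)}=\kappa(\beta),
\]
and likewise with $\mu$ in place of $\beta$.
\end{proof}

\end{document}
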